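\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Quadratic derivative NLW in 2D with rough data]{Well-posedness for the quadratic derivative nonlinear wave equation in 2D with H\"older and wave envelope data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local well-posedness for the wave equation in two space dimensions with an arbitrary quadratic derivative nonlinearity, when the gradient of the data lies in a space $\W^\eps$, $\eps>0$, of Morrey type built from wave packets. The solution stays in this space, and the result fails for $\eps=0$. Grigoryan and Tanguay treated data in the Fourier-Lebesgue spaces $\wh H^r_s$ with $s>1+\frac3{2r}$, $1<r\le2$, all of which lie in $H^{\frac32+}$. Our class contains these data for every $1\le r\le\infty$. It also contains $W^{s,q}$ for $s>1+\frac3{2q}$, and the H\"older space $C^{1,\eps}$. It therefore includes data with Sobolev regularity arbitrarily close to the critical $H^1$, and yields almost sure local well-posedness for randomized data in $H^s$ for all $s>1$.
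\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the quadratic derivative nonlinear wave equation (NLW)
\begin{equation}\label{eq}
\Box u=Q(\del u,\del u)\quad\text{in }\R^{1+2},\qquad (u,\del_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Here $\Box=\del_t^2-\Delta$, $\del=(\del_t,\nabla)$, and $u$ is real and may be vector valued. The bilinear map $Q$ has constant coefficients and is otherwise arbitrary. We write $f=(u_1,\nabla u_0)$ for the initial value of $\del u$, and ask how rough $f$ may be for local well-posedness (LWP) to hold.

In $n$ space dimensions, the symmetry $u\mapsto u(\ell t,\ell x)$ makes $H^{n/2}$ the critical Sobolev space. Lindblad \cite{L1,L2} found a second obstruction, concentration along a light ray, which moves the threshold to $\max\{\frac n2,\frac{n+5}4\}$. Above this threshold LWP is due to Ponce and Sideris \cite{PS} for $n=3$, to Zhou \cite{Z} for $n=4$, and to Tataru \cite{T1} for $n\ge5$. For $n=2$, Strichartz estimates give LWP for $s>\frac74$, and Liu and Wang \cite{LW} proved ill-posedness at $s=\frac74$.

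To go further one has to leave the Sobolev scale. Gr\"unrock \cite{G} did this for $n=3$, using the Fourier-Lebesgue norms
\[
\|g\|_{\wh H^r_s}=\|\langle\xi\rangle^s\wh g\|_{L^{r'}},\qquad \tfrac1r+\tfrac1{r'}=1.
\]
Grigoryan and Nahmod \cite{GN} treated null forms in two dimensions in these spaces. For general $Q$ in two dimensions, the best result we know is that of Grigoryan and Tanguay \cite{GT}: LWP holds in $\wh H^r_s\times\wh H^r_{s-1}$ for $1<r\le2$ and $s>1+\frac3{2r}$. By H\"older's inequality all such data lie in $H^{\frac32+}\times H^{\frac12+}$.

Random data have also been considered. Chanillo, Czubak, Mendelson, Nahmod and Staffilani \cite{CCMNS} showed that each Picard iterate is almost surely finite for randomized $H^1\times L^2$ data. Bringmann \cite{B} constructed solutions for $n=3$ and $s\ge1.984$, and remarked that his method should give $s\ge1.7281$ for $n=2$.

We use a space which measures Lindblad's concentration directly. For dyadic $N\geq1$ let $\Theta_N$ be a maximal $N^{-1/2}$-separated subset of $\mathbb S^1$. Let
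\[
f=\sum_N\sum_{\vt\in\Theta_N}f_{N,\vt}
\]
be the usual smooth dyadic-parabolic decomposition \cite{SSS}. Thus $f_{N,\vt}$ has frequencies $\langle\xi\rangle\sim N$ with $\angle(\xi,\vt)\lesssim N^{-1/2}$, and for $N=1$ there is a single piece. For $\om\in\mathbb S^1$ let $R(\om,\tau)=\{|x\cdot\om^\perp|\le\tau,\ |x\cdot\om|\le\tau^2\}$. We define
\begin{equation}\label{W}
\|f\|_{\W^\eps}=\sup\ N^\eps\bigg(\frac1{|R(\om,\tau)|}\int_{x+R(\om,\tau)}\ \sum_{\angle(\vt,\om)\le\tau}|f_{N,\vt}|^2\bigg)^{1/2},
\end{equation}
where the supremum is over all $N$, $x\in\R^2$, $\om\in\mathbb S^1$ and $N^{-1/2}\le\tau\le\pi$. For $\eps>0$, elements of $\W^\eps$ are uniformly locally square integrable. Our main result is as follows.

\begin{theorem}\label{main}
Let $0<\eps<\frac12$ and $\varrho>0$. There is $T=T(\eps,\varrho,Q)>0$ such that the following hold for all data with $\|f\|_{\W^\eps}\le\varrho$.
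\begin{itemize}
\item (existence) Problem \eqref{eq} has a solution on $I=[-T,T]$ with $\del u\in L^\infty(I;\W^\eps)\cap C(I;\W^{\eps'})$ for every $0<\eps'<\eps$.
\item (Lipschitz) The map $f\mapsto\del u$ is Lipschitz from $\W^\eps$ to $L^\infty(I;\W^\eps)$.
\item (higher regularity) If $f$ is smooth with all derivatives bounded, then $u$ is the classical solution, which therefore exists on all of $I$.
\item (uniqueness) The solution is the unique limit of classical solutions. That is, if smooth data $f_j$ as above satisfy $\|f_j\|_{\W^\eps}\le\varrho$ and $f_j\to f$ in $\W^{\eps/2}$, then $\del u_j\to\del u$ in $C(I;\W^{\eps/2})$. Mollifications of $f$ form such a sequence.
\end{itemize}
\end{theorem}

The spaces $\W^\eps$ decrease with $\eps$, so the condition $\eps<\frac12$ excludes no data.

\begin{cor}\label{cor}
Theorem \ref{main} applies, with $T$ depending only on the norm of the data, when $(u_0,u_1)$ lies in any of the following spaces:
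\begin{enumerate}
\item[(i)] $\wh H^r_s\times\wh H^r_{s-1}$, with $1\le r\le\infty$ and $s>1+\frac3{2r}$;
\item[(ii)] $B^s_{q,\infty}\times B^{s-1}_{q,\infty}$, and hence $W^{s,q}\times W^{s-1,q}$, with $1\le q\le\infty$ and $s>1+\frac3{2q}$;
\item[(iii)] $C^{1,\eps}\times C^{0,\eps}$, with $0<\eps<1$.
\end{enumerate}
It also applies almost surely to the Wiener randomization of any pair in $H^s\times H^{s-1}$ with $s>1$.
\end{cor}

\begin{remark}
Part (i) contains all the data of \cite{GT}, and the lifespan is now controlled by a weaker norm. For those data the two solutions agree on their common interval, since both are limits of classical solutions. The enlargement is substantial. For instance, a compactly supported cutoff of $\sum_j2^{-j(1+\eps)}\cos(2^jx_1)$ is an admissible $u_0$, although it is not in $H^{1+\eps}$.
\end{remark}

\begin{remark}
The regularity that we propagate is that of $\W^\eps$. We do not claim that the spaces in Corollary \ref{cor} are preserved. This is false in case (iii) already for the free equation, because focusing costs half a derivative.
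\end{remark}

The exponents are sharp, including at the endpoint.

\begin{prop}\label{sharp}
Let $Q(\del u,\del u)=(\del_tu-\del_1u)^2$ and $1\le r<\infty$. There are data $u_0=0$, $u_1\in C_c^\infty$, with $u_1\to0$ in both $\wh H^r_{3/(2r)}$ and $B^{3/(2r)}_{r,\infty}$, whose classical lifespans tend to zero. In particular, Theorem \ref{main} is false for $\eps=0$.
\end{prop}

Several ingredients come from earlier work. The averages in \eqref{W} are the time slices of the wave envelope averages of Guth, Wang and Zhang \cite{GWZ}, although we do not use their estimate. The use of a Carleson-type condition on the data is modeled on Koch and Tataru \cite{KT}. A similar condition, differently normalized, defines the space $\mathcal H^\infty_{FIO}$ of \cite{HPR}, which builds on \cite{Sm}. Related invariant spaces were applied to the cubic wave equation by Rozendaal and Schippa \cite{RS}. Our modulation and angular decompositions are those of the $X^{s,b}$ method \cite{KM,Se}, and measuring waves on null planes is an idea of Tataru \cite{T2}. Proposition \ref{sharp} adapts Lindblad's construction; for the Sobolev case see \cite{LW}.

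In Section \ref{s2} we define the solution space and reduce Theorem \ref{main} to a bilinear estimate. Section \ref{s3} contains the restriction estimates on null planes, and Section \ref{s4} uses them to prove the bilinear estimate. The linear estimates and Corollary \ref{cor} are proved in Appendix \ref{aA}, and Proposition \ref{sharp} in Appendix \ref{aB}.

\section{The $X^\eps$ space, reduction to a bilinear estimate}\label{s2}

The letters $N,L$ denote dyadic numbers $\ge1$. We fix an even smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We set $\chi_1=\chi$ and $\chi_N(r)=\chi(r/N)-\chi(2r/N)$ for $N\geq2$. The \emph{spectrum} of a function is the support of its Fourier transform, and $\Xi=(\lambda,\xi)$ is the variable dual to $z=(t,x)$.

\subsection{Boxes and averages}
Each $\om\in\mathbb S^1$ defines null coordinates $(t,y,p)$, where $y=x\cdot\om^\perp$ and $p=x\cdot\om-t$. The dual coordinates are
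\[
\mu=\lambda+\om\cdot\xi,\qquad \eta=\om^\perp\cdot\xi,\qquad \nu=\om\cdot\xi.
\]
We write $[a,b,c]_\om=\{|t|\le a,\ |y|\le b,\ |p|\le c\}$, allowing sides of length zero. If $\theta$ makes the signed angle $\phi$ with $\om$, its null coordinates are $t$ and
\begin{equation}\label{rot}
y_\theta=y\cos\phi-(p+t)\sin\phi,\qquad p_\theta=p\cos\phi+y\sin\phi-t(1-\cos\phi).
\end{equation}
Consequently
\begin{equation}\label{nest}
[1,\beta,\beta^2]_\theta\subset C[1,\beta,\beta^2]_\om\qquad\text{if }\angle(\theta,\om)\lesssim\beta\lesssim1.
\end{equation}

By a \emph{box} we mean a centered, possibly degenerate parallelepiped $E$ in $\R^2$ or $\R^3$. Let $\sigma_E$ be the uniform probability measure on $E$, and let $E^*=\{\Xi:|\Xi\cdot z|\le1\text{ for all }z\in E\}$. For $G\ge0$ we put
\[
[G]_E=\sup_z\,(\sigma_E*G)(z).
\]
A kernel $K$ is \emph{adapted} to a nondegenerate box $B$ if $|K|\le C_j|B|^{-1}\rho^{-j}$ outside $(\rho-1)B$ for all $\rho\geq1$ and all $j$. The constants $C_j$ will always be uniform. By Cauchy--Schwarz, $|K*g|^2\lesssim|K|*|g|^2$.

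\begin{lemma}\label{avg}
Let $E,E'$ be boxes, and let $K_j$ be adapted to $B_j$.
\begin{enumerate}
\item[(a)] If $E\subset CE'$, then $[G]_{E'}\lesssim[G]_E$. If moreover $E$ and $E'$ have the same dimension, then $[G]_E\lesssim\frac{|E'|}{|E|}[G]_{E'}$.
\item[(b)] If $E+B_j\subset CE'$ and $|E+B_j|\gtrsim V$ for all $j$, then for nonnegative functions or measures $G_j$,
\[
\Big[\sum_j|K_j|*G_j\Big]_E\lesssim\frac{|E'|}V\Big[\sum_jG_j\Big]_{E'}.
\]
In particular, if all $B_j\subset CE$, the left side is $\lesssim[\sum_jG_j]_E$.
\item[(c)] If all $B_j\subset CE$ and the spectra of the $K_j$ have bounded overlap, then $[\sum_{i,j}|K_j*F_i|^2]_E\lesssim[\sum_i|F_i|^2]_E$.
\item[(d)] Let $g_j$ be bounded functions with compact spectra $\Omega_j$, and suppose that each $\Omega_j+E^*$ meets at most $k$ of these spectra. If the index sets $\Gamma_i$ have bounded overlap, then $[\sum_i|\sum_{j\in\Gamma_i}g_j|^2]_E\lesssim k[\sum_j|g_j|^2]_E$.
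\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the first claim use $\sigma_{E'}\lesssim\sigma_{(C+1)E'}*\sigma_E$. For the second, cover $CE'$ by $O(1)$ translates of $E'$.

(b) We first show that $\sigma_E*\sigma_B\lesssim|E+B|^{-1}1_{E+B}$. Choose a maximal set $e_1,\dots,e_n\in E$ with $e_i-e_j\notin4B$ for $i\neq j$. The sets $e_i+5B$ cover $E+B$, so $n\gtrsim|E+B|/|B|$. If $e\in D=E\cap(z+B)$, then the sets $e_i+D-e$ are disjoint subsets of $3E$. Hence $\sigma_E(D)\lesssim1/n$, which is the claim. Now $|K_j|\lesssim\sum_\rho\rho^{-10}\sigma_{\rho B_j}$, summed over dyadic $\rho\ge1$. Therefore $\sigma_E*|K_j|\lesssim\frac{|E'|}V\sum_\rho\rho^{-7}\sigma_{C\rho E'}$ for every $j$, and (a) finishes the proof.

(c) We may take $E$ to be the unit cube. With $P=(1+|z|^2)^{10}$, it suffices to show $\sum_j\int|K_j*F|^2P^{-1}\lesssim\int|F|^2P^{-1}$. The dual statement is
\[
\int\Big|\sum_jK_j^**g_j\Big|^2P\lesssim\sum_j\int|g_j|^2P,\qquad K_j^*(z)=\overline{K_j(-z)}.
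\]
The weight $P$ is a sum of squares of monomials, and multiplying by a monomial does not enlarge the spectrum. So Plancherel's theorem bounds the left side by $\sum_j\int|K_j^**g_j|^2P$. Convolution with $K_j^*$ is bounded on $L^2(P)$, because $P(z)\lesssim P(z-z')P(z')$.

(d) Choose a Schwartz density $\varphi\gtrsim\sigma_E$ on the span of $E$, at the scale of $E$, with spectrum in $E^*$. Then $\varphi*(g_j\overline{g_{j'}})=0$ unless $\Omega_j+E^*$ meets $\Omega_{j'}$. Thus $\varphi*|\sum_{\Gamma_i}g_j|^2\le k\,\varphi*\sum_{\Gamma_i}|g_j|^2$. Sum in $i$ and use $\varphi*G\lesssim[G]_E$.
\end{proof}

\subsection{The solution space}
Let $d(\Xi)=\big||\lambda|-|\xi|\big|$. For $L\le N/64$ put $\Phi_{N,L}=\chi_N(|\Xi|)\chi_L(d(\Xi))$, and put $\Phi_{N,N}=\chi_N(|\Xi|)-\sum_{L\le N/64}\Phi_{N,L}$. Only these values of $L$ will occur. On the support of $\Phi_{N,L}$ we have $\langle\Xi\rangle\sim N$ and $1+d\sim L$. We always write
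\[
\alpha=(L/N)^{1/2}.
\]
If $L<N$, each point of this support has the form
\begin{equation}\label{par}
\Xi=r(-1,\om')+(O(L),0),\qquad |r|\sim N,\quad \om'=-\operatorname{sgn}(\lambda)\xi/|\xi|.
\end{equation}
We then split $\Phi_{N,L}=\sum_\theta\Phi_{N,L,\theta}$ by a smooth partition of unity in $\om'$. Here $\theta$ runs over a maximal $\alpha$-separated set, and $\angle(\om',\theta)\le2\alpha$ on the support of $\Phi_{N,L,\theta}$. If $L=N$ we use a single piece with an arbitrary label $\theta$.

We call $v_{N,L,\theta}=\Phi_{N,L,\theta}(D)v$ a \emph{block} of $v$, and abbreviate it to $v_\theta$ when $N,L$ are fixed. We also write $v_\Gamma=\sum_{\theta\in\Gamma}v_\theta$, and $v_{N,L}$ for the sum over all $\theta$. In the coordinates of $\theta$, the symbol $\Phi_{N,L,\theta}$ is a smooth bump function at the scales $|\mu|\lesssim L$, $|\eta|\lesssim N\alpha$, $|\nu|\lesssim N$. Its kernel is therefore adapted to
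\[
B_\theta=L^{-1}[1,\alpha,\alpha^2]_\theta.
\]
A slightly wider bump function gives a kernel $\tilde K_\theta$, also adapted to $B_\theta$, with
\begin{equation}\label{rep}
|v_\theta|^2=|\tilde K_\theta*v_\theta|^2\lesssim|\tilde K_\theta|*|v_\theta|^2.
\end{equation}

We measure blocks on slabs, and on strips contained in null planes:
\[
U(\om,\beta,L)=[1,\beta,\beta^2/L]_\om,\qquad S(\om,\ell,\tau)=[\ell,\ell\tau,0]_\om.
\]
By \eqref{nest}, $B_\theta\subset CU(\om,\beta,L)$ whenever $\angle(\theta,\om)+\alpha\lesssim\beta$. For $S=S(\om,\ell,\tau)$ let $\|g\|_{q,S}=\sup_z\|g\|_{L^q(z+S)}$, with respect to the measure $dt\,dy$. Define
\[
\|G\|_{\K(\om,\ell,\tau,N)}=\inf_{G=g+h}\Big(\tau^{-1/2}\|g\|_{2,S}+(N/\ell)^{1/2}\|h\|_{1,S}\Big),
\]
where $g,h$ are bounded and continuous. Convolution with a finite measure is bounded in this norm, and $\|G\|_\K\lesssim\ell\|G\|_{L^\infty}$.

Let $\Pi^\om_\rho$ be the multiplier $\chi(\eta/\rho)$. It is convolution with a measure of mass $O(1)$. Since $\eta=r\,\om^\perp\cdot\om'$ in \eqref{par}, we have
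\begin{equation}\label{Pi}
\begin{aligned}
&\Pi^\om_{CN\tau}v_\theta=v_\theta&&\text{if }\angle(\theta,\om)+\alpha\lesssim\tau,\\
&\Pi^\om_{N\tau}v_\theta=0&&\text{if }\tau+\alpha\ll\angle(\theta,\om)\le\pi/2.
\end{aligned}
\end{equation}

We define $\|v\|_{N,L}$ to be the least constant $a$ for which the following hold for all $\theta$ and $\om$:
\begin{align}
&\|v_\theta\|_{L^\infty}\le a;\tag{A}\label{A}\\
&\Big[\sum_{\angle(\theta,\om)\le\beta}|v_\theta|^2\Big]_{U(\om,\beta,L)}\le a^2L^{-1}\quad\text{if }\alpha\le\beta\le\pi;\tag{B}\label{B}\\
&\|\Pi^\om_{N\tau}v_\theta\|_{\K(\om,\ell,\tau,N)}\le aL^{-1/2}\quad\text{if }\ell\le1,\ (N\ell)^{-1/2}\le\tau\le\alpha,\ \angle(\theta,\om)\le\tfrac\pi2.\tag{C}\label{C}
\end{align}
Condition \eqref{B} is a space-time version of \eqref{W}, with the modulation weight of $X^{0,1/2}$. Condition \eqref{C} substitutes for it at angles smaller than $\alpha$. By Lemma \ref{avg}(a), up to a constant, \eqref{B} still holds for $\alpha\lesssim\beta\lesssim1$ with the sum taken over $\angle(\theta,\om)\lesssim\beta$. The same remark applies to \eqref{W}.

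The spaces for the solution and for the nonlinearity are given by
\[
\|v\|_{X^\eps}=\sup_{N,L}N^\eps L^{\eps/2}\|v\|_{N,L},\qquad \|F\|_{Y^\eps}=\sup_{N,L}N^\eps L^{\eps/2-1}\|F\|_{N,L}.
\]
Each seminorm $\|\cdot\|_{N,L}$ is equivalent to $\max_\theta\|v_\theta\|_{L^\infty}$, with constants depending on $N$. It follows that $X^\eps$ is complete.

\subsection{The reduction}
Let $\mathcal P(t)$ be the matrix multiplier which maps $\del u(0)$ to $\del u(t)$ for free waves. Its nonzero entries are $\cos(t|D|)$ and $\del_j|D|^{-1}\sin(t|D|)$. Let $\psi(t)=\chi(t)$, and let $\E$ be the forward fundamental solution of $\Box$ multiplied by $\chi(t/4)$. The following linear facts are proved in Appendix \ref{aA}.

\begin{prop}\label{lin}
Let $0<\eps'<\eps<\frac12$.
\begin{enumerate}
\item[(i)] $\W^\eps\subset L^2_{\rm uloc}$.
\item[(ii)] $\|\psi\mathcal P(t)f\|_{X^\eps}\lesssim\|f\|_{\W^\eps}$ and $\|\del\E*F\|_{X^\eps}\lesssim\|F\|_{Y^\eps}$.
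\item[(iii)] $\sup_t\|v(t)\|_{\W^\eps}\lesssim\|v\|_{X^\eps}$. For $v\in X^\eps$ the series $\sum v_{N,L}$ converges to $v$ in $C_b(\R;\W^{\eps'})$.
\item[(iv)] Dilation by $2$ is an isomorphism of $\W^\eps$. If $\ell\le1$ is a power of $2$, then $\|\ell f(\ell\,\cdot)\|_{\W^\eps}\lesssim\ell^{1/4}\|f\|_{\W^\eps}$.
\end{enumerate}
\end{prop}

By (i) and (iii), the product of two elements of $X^\eps$ is defined in $C_b(\R;L^1_{\rm uloc})$. The main task is to prove the bilinear estimate
\begin{equation}\label{key}
\|vw\|_{Y^\eps}\lesssim\|v\|_{X^\eps}\|w\|_{X^\eps}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, assuming \eqref{key}]
By scaling and Proposition \ref{lin}(iv), it suffices to treat small $\|f\|_{\W^\eps}$ with $T=1$. Let $X_0$ be the closed subspace of $X^\eps$ consisting of functions which vanish for $t<-2$. Define
\[
\Psi(v)=\mathcal I+\psi\,\mathcal P(t)\big(f-\mathcal I(0)\big),\qquad \mathcal I=\del\E*Q(v,v).
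\]
This map preserves the support condition. By Proposition \ref{lin} and \eqref{key},
\begin{align*}
\|\Psi(v)\|_{X^\eps}&\lesssim\|f\|_{\W^\eps}+\|v\|_{X^\eps}^2,\\
\|\Psi(v)-\Psi(w)\|_{X^\eps}&\lesssim(\|v\|_{X^\eps}+\|w\|_{X^\eps})\|v-w\|_{X^\eps}.
\end{align*}
So $\Psi$ has a unique fixed point $v$ in a small ball of $X_0$. It depends on $f$ in a Lipschitz way, and smoothly by the implicit function theorem.

Let $F=Q(v,v)$. The distribution $\Box\E-\delta$ is supported in $t\ge4$, so $\Box(\E*F)=F$ for $t<2$. Let $u$ be $\E*F$ plus the free wave which corrects its Cauchy data to $(u_0,u_1)$. Then $\del u=v$ for $|t|\le1$, so $u$ solves \eqref{eq} there. With Proposition \ref{lin}(iii), this proves the first two assertions.

Suppose that $f$ is smooth with bounded derivatives. Then $h\mapsto f(\cdot+h)$ is smooth with values in $\W^\eps$, by Lemma \ref{emb} below. The solution map commutes with translations, so all spatial derivatives of $v$ lie in $X^\eps$. By Sobolev embedding and the equation, $u$ is smooth.

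Finally, choose the smallness threshold to be valid for both $\eps$ and $\eps/2$. The two fixed points coincide, being limits of the same iterates. The last assertion is then the Lipschitz bound in $\W^{\eps/2}$. Mollification does not increase the norm \eqref{W}, and it converges uniformly on each $f_{N,\vt}$. Hence it converges in $\W^{\eps/2}$.
\end{proof}

\begin{remark}
The proof also gives uniqueness among solutions whose gradient on $[-1,1]$ extends to an element $\tilde v$ of the small ball of $X_0$. Indeed, by linear uniqueness all the iterates $\Psi^j(\tilde v)$ agree with $\tilde v$ on $[-1,1]$.
\end{remark}

\section{Restriction estimates on null planes}\label{s3}

We begin with two geometric facts. The first says that different blocks remain orthogonal after restriction to a null plane.

\begin{lemma}\label{sep}
Let $\Xi_i\in\operatorname{supp}\Phi_{N,L,\theta_i}$ for $i=1,2$, with $\angle(\theta_1,\theta_2)\gg\alpha$. Let $\phi=\max_i\angle(\theta_i,\om)$. Then, in the coordinates of $\om$,
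\[
|\mu(\Xi_1-\Xi_2)|+\phi\,|\eta(\Xi_1-\Xi_2)|\gtrsim N\phi\,\angle(\theta_1,\theta_2).
\]
\end{lemma}

\begin{proof}
Write $\Xi_i$ as in \eqref{par}, and let $\phi_i\in(-\pi,\pi]$ be the signed angle from $\om$ to $\om'_i$. Then $\mu(\Xi_i)=-r_i(1-\cos\phi_i)+O(L)$ and $\eta(\Xi_i)=r_i\sin\phi_i$. We may assume $|\phi_1|\le|\phi_2|$, so that $|\phi_2|\sim\phi$. The functional $\mathcal L=\mu\cos\frac{\phi_1}2+\eta\sin\frac{\phi_1}2$ satisfies
\[
\mathcal L(\Xi_1)=O(L),\qquad \mathcal L(\Xi_2)=2r_2\sin\tfrac{\phi_2}2\,\sin\tfrac{\phi_1-\phi_2}2+O(L).
\]
The main term has size $N\phi\,\angle(\theta_1,\theta_2)\gg N\alpha^2=L$.
\end{proof}

The second fact is the usual angular constraint on interacting waves (cf.\ \cite{Se}).

\begin{lemma}\label{angle}
Let $\Xi_0=\Xi_1+\Xi_2$ with $\Xi_i\in\operatorname{supp}\Phi_{N_i,L_i,\theta_i}$, and let $L_*=\max_iL_i$. Then $\angle(\theta_0,\theta_i)\lesssim(L_*/\min\{N_0,N_i\})^{1/2}$ for $i=1,2$.
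\end{lemma}

\begin{proof}
Take $i=1$. The bound is trivial unless $L_0<N_0$ and $L_1<N_1$. Let $q$ be the bilinear form $\lambda\lambda'-\xi\cdot\xi'$, and let $\bar N=\max\{N_0,N_1\}\gtrsim N_2$. We have $|q(\Xi_j,\Xi_j)|\lesssim\bar NL_*$ for each $j$. Expanding $q(\Xi_0-\Xi_1,\Xi_0-\Xi_1)$ gives $|q(\Xi_0,\Xi_1)|\lesssim\bar NL_*$. On the other hand, \eqref{par} gives
\[
q(\Xi_0,\Xi_1)=r_0r_1(1-\om_0'\cdot\om_1')+O(\bar NL_*).
\]
So the bound holds for $\angle(\om_0',\om_1')$. The angles $\angle(\om_j',\theta_j)$, $j=0,1$, obey it as well.
\end{proof}

For the rest of this section we fix $N,L$ and assume $\|v\|_{N,L}\le1$. We first pass from the slabs in \eqref{B} to thinner ones.

\begin{lemma}\label{thin}
Let $\alpha\lesssim\beta\lesssim1$.
\begin{enumerate}
\item[(i)] If $\angle(\theta,\om)+\alpha\sim\beta$ for all $\theta\in\Gamma$, then
\[
\big[|v_\Gamma|^2\big]_{[1,\beta,0]_\om}\lesssim\Big[\sum_{\theta\in\Gamma}|v_\theta|^2\Big]_{[1,\beta,0]_\om}\lesssim L^{-1}.
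\]
\item[(ii)] If the sets $\Gamma_i$ have bounded overlap and lie within $O(\beta)$ of $\om$, then for every $L'\ge1$,
\[
\Big[\sum_i|v_{\Gamma_i}|^2\Big]_{U(\om,\beta,L')}\lesssim L^{-1}\log(2L').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts the dual box lies in $\{|\mu|\le1,\ |\eta|\le1/\beta\}$. Suppose that it connects the spectra of two blocks with $\angle(\theta_1,\theta_2)\gg\alpha$. Since $\angle(\theta_1,\theta_2)\le2\phi\lesssim\beta$, Lemma \ref{sep} gives $N\angle(\theta_1,\theta_2)^2\lesssim1$, a contradiction. So Lemma \ref{avg}(d) applies with $k=O(1)$, and it remains to estimate the square functions.

(i) The box $B_\theta$ contains the points $(t,x)=L^{-1}(1,\theta)$ and $L^{-1}(0,\alpha^2\theta)$. At one of them the coordinate $p$ of $\om$ satisfies $|p|\gtrsim\beta^2/L$. Thus $[1,\beta,0]_\om+B_\theta$ has volume $\gtrsim\beta^3/L$, and it is contained in $CU(\om,\beta,L)$. Now apply \eqref{rep}, Lemma \ref{avg}(b) and \eqref{B}.

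(ii) Let $b_0=\beta\min\{1,(L/L')^{1/2}\}$, so that $U(\om,b_0,L)\subset U(\om,\beta,L')$. By \eqref{B} and Lemma \ref{avg}(a), the directions with $\angle(\theta,\om)+\alpha\le b_0$ contribute $O(L^{-1})$. The others fall into $O(\log2L')$ dyadic classes $\angle(\theta,\om)+\alpha\sim b$, with $b_0\lesssim b\lesssim\beta$. Each class contributes $O(L^{-1})$ by (i) and Lemma \ref{avg}(a).
\end{proof}

The next estimate is the main tool. It gives a gain on short strips even when the modulation is small.

\begin{prop}\label{strip}
Let $\alpha\lesssim\beta\lesssim1$ and $0<\ell\le1$, and let $\Gamma$ lie within $O(\beta)$ of $\om$. Then
\[
\|v_\Gamma\|_{2,S(\om,\ell,\beta)}\lesssim\big(\beta\min\{\ell,L^{-1}\}\big)^{1/2}\log(2+N\beta^2).
\]
\end{prop}

\begin{proof}
Split $\Gamma$ into $O(\log(2+N\beta^2))$ classes $\angle(\theta,\om)+\alpha\sim b$, and cover $S(\om,\ell,\beta)$ by $O(\beta/b)$ translates of $S(\om,\ell,b)$. This reduces us to proving the bound without the logarithm when $\angle(\theta,\om)+\alpha\sim\beta$ on $\Gamma$. Write $S=S(\om,\ell,\beta)$, which has area $\sim\ell^2\beta$.

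If $\ell\ge1/L$, the bound follows from Lemma \ref{thin}(i). If $\ell<1/L$ and $\ell\beta^2\lesssim\alpha^2$, then \eqref{A} gives $\|v_\Gamma\|_{2,S}^2\lesssim\ell^2\beta(\beta/\alpha)^2\lesssim\ell\beta$.

It remains to treat $\ell<1/L$ with $\ell\beta^2\gg\alpha^2$. In this case $\angle(\theta,\om)\sim\beta$ on $\Gamma$. On $S^*$ we have $|\mu|+\beta|\eta|\lesssim1/\ell$. By Lemma \ref{sep}, the spectra of two blocks can be connected by $S^*$ only if $\angle(\theta_1,\theta_2)\lesssim\alpha+(N\beta\ell)^{-1}$. Since $N\alpha=L/\alpha$, Lemma \ref{avg}(d) gives
\begin{equation}\label{k}
[|v_\Gamma|^2]_S\lesssim k\Big[\sum_{\theta\in\Gamma}|v_\theta|^2\Big]_S,\qquad k=1+\frac\alpha{L\ell\beta}.
\end{equation}

We recover the factor $k$ from the volume of $S+B_\theta$. In the coordinates of $\theta$, by \eqref{rot}, the strip $S$ contains
\[
e_1=\ell(1,-\sin\phi,\cos\phi-1),\qquad e_2=\ell\beta(0,\cos\phi,\sin\phi),
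\]
where $|\phi|\sim\beta$. The box $B_\theta$ contains $e_3=(1/L,0,0)$ and $e_4=(0,\alpha/L,0)$. Therefore
\[
|S+B_\theta|\gtrsim|\det(e_1,e_2,e_3)|+|\det(e_1,e_3,e_4)|\sim k\ell^2\beta^3/L.
\]
Set $\tau=\beta(\ell L)^{1/2}$, so that $\alpha\le\tau\le\beta$, and divide $\Gamma$ into $O(\beta/\tau)$ arcs of length $\tau$. Suppose that $\theta$ belongs to an arc centered at $\om'$. Since $\ell\beta\le\tau$ and $\ell\beta^2=\tau^2/L$, \eqref{nest} shows that $S+B_\theta\subset CU(\om',\tau,L)$. This slab has volume $\sim\tau^3/L$. Applying \eqref{rep}, Lemma \ref{avg}(b) and \eqref{B} on each arc, we obtain
\[
\Big[\sum_{\theta\in\Gamma}|v_\theta|^2\Big]_S\lesssim\frac\beta\tau\cdot\frac{\tau^3}{k\ell^2\beta^3}\cdot\frac1L=\frac1{k\ell}.
\]
With \eqref{k}, this gives $\|v_\Gamma\|_{2,S}^2\lesssim\ell^2\beta\cdot\ell^{-1}=\ell\beta$.
\end{proof}

\section{The proof of estimate \eqref{key}}\label{s4}

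We estimate $\|v_{N_1,L_1}w_{N_2,L_2}\|_{N_0,L_0}$. By symmetry we may assume $N_2\le N_1$. Let $c>0$ be a small absolute constant. The interactions which contribute are of two types:
\begin{align*}
\text{LHH}:&\quad N_2>cN_1,\text{ and then }N_0\lesssim N_1\sim N_2;\\
\text{HHL}:&\quad N_2\le cN_1,\text{ and then }N_0\sim N_1.
\end{align*}
Let $L_*=\max\{L_0,L_1,L_2\}$ and $\Lambda=\min\{L_*,N_2\}$. Put
\[
D=\log^2(2N_1)\ \text{ in the LHH case},\qquad D=(\Lambda/L_*)^{1/2}\log^2(2L_*)\ \text{ in the HHL case}.
\]

\begin{prop}\label{dyadic}
If $\|v\|_{N_1,L_1}\le1$ and $\|w\|_{N_2,L_2}\le1$, then
\[
\|v_{N_1,L_1}w_{N_2,L_2}\|_{N_0,L_0}\lesssim DL_0.
\]
\end{prop}

Let $\alpha_i=(L_i/N_i)^{1/2}$, and set
\[
\gamma_i=\min\big\{1,(L_*/\min\{N_0,N_i\})^{1/2}\big\},\qquad \gamma=\gamma_0.
\]
Then $\alpha_i\le\gamma_i$ and $\gamma\le\gamma_i$. We have $\gamma_1\sim\gamma$ in both cases, and $\gamma_2\sim\gamma$ in the LHH case.

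Let $G_\theta$ be the $(N_0,L_0,\theta)$ block of the product, and let $K_\theta$ be the kernel of $\Phi_{N_0,L_0,\theta}$. For $\om\in\mathbb S^1$ define
\[
V_1^\om=\sum_{\angle(\theta,\om)\le C_1\gamma_1}v_{N_1,L_1,\theta},\qquad V_2^\om=\sum_{\angle(\theta,\om)\le C_1\gamma_2}w_{N_2,L_2,\theta}.
\]
Let $C_0\geq1$ be the absolute constant for which the second line of \eqref{Pi} holds when $\tau\le\alpha$ and $\angle(\theta,\om)>C_0\alpha$. By Lemma \ref{angle} we can fix $C_1$, independently of $c$, so that
\begin{equation}\label{loc}
G_\theta=K_\theta*(V_1^\om V_2^\om)\qquad\text{whenever }\angle(\theta,\om)\le C_0\gamma.
\end{equation}
All three conditions \eqref{A}, \eqref{B}, \eqref{C} for the product will be derived from the following estimate on a single strip.

\begin{lemma}\label{local}
If $1/L_0\le\ell\le1$ and $(N_0\ell)^{-1/2}\le\tau\lesssim\gamma$, then
\[
\|\Pi^\om_{N_0\tau}(V_1^\om V_2^\om)\|_{\K(\om,\ell,\tau,N_0)}\lesssim D(\ell L_0)^{1/2}.
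\]
\end{lemma}

\begin{proof}
We drop the superscript $\om$, and write $S_\tau=S(\om,\ell,\tau)$ and $m_i=\min\{\ell,1/L_i\}$.

\smallskip
\noindent$\bullet$\quad\textbf{The LHH case.} We place the whole product in the $L^1$ part of the norm. By Cauchy--Schwarz, Proposition \ref{strip} and $N_0\gamma^2\le L_*$,
\[
(N_0/\ell)^{1/2}\|V_1V_2\|_{1,S_\tau}\lesssim D(N_0/\ell)^{1/2}\gamma(m_1m_2)^{1/2}\le D(L_*m_1m_2/\ell)^{1/2}.
\]
If $L_*=L_0$, then $L_*m_1m_2/\ell\le\ell L_0$. Otherwise $L_*m_1m_2/\ell\le1\le\ell L_0$.

\smallskip
\noindent$\bullet$\quad\textbf{The HHL case.} Here $N_2\gamma_2^2=\Lambda$, and $V_2$ consists of $O(\gamma_2/\alpha_2)$ blocks. So \eqref{A} and Proposition \ref{strip} give
\begin{equation}\label{V2}
\|V_2\|_{L^\infty}\lesssim(\Lambda/L_2)^{1/2},\qquad \|V_2\|_{2,S_{\gamma_2}}\lesssim(\gamma_2m_2)^{1/2}\log(2L_*).
\end{equation}
On the spectrum of $V_2$ we have $|\eta|\lesssim N_2\gamma_2$. Set $\tau_*=N_2\gamma_2/N_1$ and $\tau_1=C(\tau+\tau_*)$, with $C$ large. Then $(N_1\ell)^{-1/2}\le\tau_1\lesssim\gamma$, and
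\[
\Pi_{N_0\tau}(V_1V_2)=\Pi_{N_0\tau}(\tilde V_1V_2),\qquad\text{where }\tilde V_1=\Pi_{N_1\tau_1}V_1.
\]

The function $d$ is Lipschitz, so if the interaction contributes, then $L_0\lesssim L_1+N_2$ and $L_1\lesssim L_0+N_2$. This has two consequences, once $c$ is small enough.
\begin{itemize}
\item[--] If $L_1\gg L_0$, then $L_*\lesssim N_2$, and hence $C_1\gamma_1\le\pi/2$.
\item[--] If $C_1\gamma_1>\pi/2$, then $L_*\gtrsim N_1\gg N_2$. Hence $L_1\sim L_*$ and $\alpha_1\sim1$.
\end{itemize}
By the second consequence and \eqref{Pi}, only blocks within $O(\tau_1+\alpha_1)$ of $\om$ contribute to $\tilde V_1$.

Put $m=1/L_1$ if $L_1\gg L_0$, and $m=\ell$ otherwise. We claim that
\begin{equation}\label{V1}
\|\tilde V_1\|_{\K(\om,\ell,\tau_1,N_1)}\lesssim m^{1/2}\log(2L_*).
\end{equation}
If $\tau_1\ge\alpha_1$, this follows from Proposition \ref{strip}, because $m_1\le m$ and $N_1\tau_1^2\lesssim L_*$. If $\tau_1<\alpha_1$, only $O(1)$ blocks contribute. When $L_1\gg L_0$ we estimate each of them by \eqref{C}, which applies by the first consequence above. Otherwise we use \eqref{A} together with $\|G\|_\K\lesssim\ell\|G\|_{L^\infty}$. This proves \eqref{V1}.

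Next we check that
\begin{equation}\label{arith}
L_*m/L_2\lesssim\ell L_0,\qquad L_*mm_2/\ell\lesssim\ell L_0.
\end{equation}
If $L_1\gg L_0$, then $L_*=\max\{L_1,L_2\}$ and $m=1/L_1\le\ell$. Both left sides are then at most $1\le\ell L_0$. Otherwise $L_*\lesssim\max\{L_0,L_2\}$ and $m=\ell$, and both left sides are $\lesssim\max\{\ell L_0,1\}=\ell L_0$.

Write $\tilde V_1=g+h$ according to \eqref{V1}, and note that $S_\tau\subset S_{\tau_1}$. By \eqref{V2},
\[
(N_0/\ell)^{1/2}\|hV_2\|_{1,S_\tau}\lesssim(m\Lambda/L_2)^{1/2}\log(2L_*).
\]
If $\tau\ge\tau_*$, then $\tau_1\sim\tau$, and in the same way
\[
\tau^{-1/2}\|gV_2\|_{2,S_\tau}\lesssim(m\Lambda/L_2)^{1/2}\log(2L_*).
\]
If $\tau<\tau_*$, then $\tau\le\gamma_2$ and $N_0\tau_1\gamma_2\sim\Lambda$. In this case we place $gV_2$ in the $L^1$ part:
\begin{align*}
(N_0/\ell)^{1/2}\|gV_2\|_{1,S_\tau}&\lesssim(N_0/\ell)^{1/2}(\tau_1m)^{1/2}(\gamma_2m_2)^{1/2}\log^2(2L_*)\\
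&\sim(\Lambda mm_2/\ell)^{1/2}\log^2(2L_*).
\end{align*}
By \eqref{arith}, each of these three bounds is $\lesssim D(\ell L_0)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dyadic}]
We verify the three conditions for the blocks $G_\theta$, with $a\sim DL_0$.

\smallskip
\noindent$\bullet$\quad\textbf{Condition \eqref{C}.} By \eqref{Pi} we may assume $\angle(\theta,\om)\le C_0\alpha_0$. The restrictions in \eqref{C} force $\ell\ge1/L_0$. So \eqref{loc} and Lemma \ref{local} give
\[
\|\Pi^\om_{N_0\tau}G_\theta\|_\K\lesssim D(\ell L_0)^{1/2}\le DL_0\cdot L_0^{-1/2}.
\]

\smallskip
\noindent$\bullet$\quad\textbf{Condition \eqref{A}.} Take $\om=\theta$, $\ell=1/L_0$ and $\tau=C\alpha_0$. By \eqref{Pi} and \eqref{loc}, $G_\theta=K_\theta*(g+h)$, where $g+h$ is the decomposition provided by Lemma \ref{local}. The strip $S=S(\theta,\ell,\tau)$ lies in $CB_\theta$ and has area $\sim\ell^2\alpha_0$. Hence, by Lemma \ref{avg}(a) and (b),
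\begin{equation}\label{sup}
\|G_\theta\|_{L^\infty}\lesssim[|g|+|h|]_S\lesssim D\Big(\frac{\alpha_0^{1/2}}{(\ell^2\alpha_0)^{1/2}}+\frac{(\ell/N_0)^{1/2}}{\ell^2\alpha_0}\Big)=2DL_0.
\end{equation}

\smallskip
\noindent$\bullet$\quad\textbf{Condition \eqref{B} for $\alpha_0\le\beta\le\gamma$.} Let $U=U(\om,\beta,L_0)$ and $\Sigma=[\sum_{\angle(\theta,\om)\le\beta}|G_\theta|^2]_U$. We must show that $\Sigma\lesssim D^2L_0$. Apply Lemma \ref{local} with $\ell=1$ and $\tau=C\beta$. This gives $G_\theta=K_\theta*(g+h)$, with the same $g$ and $h$ for every $\theta$ in the sum. By Lemma \ref{avg}(a),
\[
[|g|^2]_U\lesssim\beta^{-1}\|g\|^2_{2,S}\lesssim D^2L_0,\qquad [|h|]_U\lesssim\beta^{-1}\|h\|_{1,S}\lesssim D\alpha_0/\beta.
\]
From $|G_\theta|^2\le|G_\theta||K_\theta*g|+|G_\theta||K_\theta*h|$ and \eqref{sup} we get
\[
|G_\theta|^2\lesssim|K_\theta*g|^2+DL_0\,|K_\theta|*|h|.
\]
There are $O(\beta/\alpha_0)$ directions in the sum, and $B_\theta\subset CU$ for each of them. Lemma \ref{avg}(c) for the first term and Lemma \ref{avg}(b) for the second now give $\Sigma\lesssim D^2L_0$.

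\smallskip
\noindent$\bullet$\quad\textbf{Condition \eqref{B} for $\beta>\gamma$.} Keep the notation $U$ and $\Sigma$. Divide the directions in the sum into arcs $\kappa$ of length $\gamma$, and write $V_i^\kappa$ for $V_i^{\om'}$, where $\om'$ is the center of $\kappa$. By \eqref{loc}, $G_\theta=K_\theta*(V_1^\kappa V_2^\kappa)$ for $\theta\in\kappa$. Lemma \ref{thin}(ii) gives
\begin{equation}\label{sq}
\Big[\sum_\kappa|V_i^\kappa|^2\Big]_U\lesssim L_i^{-1}\log(2L_0)
\end{equation}
whenever $\gamma_i\sim\gamma$. This covers $i=1$ in both cases, and $i=2$ in the LHH case. We shall also use $L_*\le L_0L_1L_2$.

In the HHL case, Lemma \ref{avg}(c), \eqref{V2} and \eqref{sq} give
\[
\Sigma\lesssim\Big[\sum_\kappa|V_1^\kappa V_2^\kappa|^2\Big]_U\lesssim\frac{\Lambda}{L_1L_2}\log(2L_0)\lesssim D^2L_0.
\]
In the LHH case we use $|G_\theta|^2\lesssim DL_0\,|K_\theta|*|V_1^\kappa V_2^\kappa|$, which follows from \eqref{sup}. Each arc contains $O((L_*/L_0)^{1/2})$ directions. By Lemma \ref{avg}(b), Cauchy--Schwarz and \eqref{sq},
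\[
\Sigma\lesssim DL_0\Big(\frac{L_*}{L_0}\Big)^{1/2}\Big[\sum_\kappa|V_1^\kappa V_2^\kappa|\Big]_U\lesssim DL_0\Big(\frac{L_*}{L_0L_1L_2}\Big)^{1/2}\log(2L_0)\lesssim D^2L_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of estimate \eqref{key}]
Let $\|v\|_{X^\eps}=\|w\|_{X^\eps}=1$. By Proposition \ref{lin}, the series $\sum v_{N_1,L_1}w_{N_2,L_2}$ converges to $vw$ in $L^\infty_tL^1_{\rm uloc}$. Its blocks therefore converge uniformly, and we may estimate term by term. By Proposition \ref{dyadic}, it suffices to bound
\[
\sum_{N_1,N_2}\sum_{L_1,L_2}\frac{N_0^\eps L_0^{\eps/2}D}{(N_1N_2)^\eps(L_1L_2)^{\eps/2}}
\]
uniformly in $N_0$ and $L_0$.

In the LHH case we have $L_0\le N_0\lesssim N_1\sim N_2$. The sum is then $\lesssim\sum_{N_1}N_1^{-\eps/2}\log^2(2N_1)\lesssim1$.

In the HHL case we have $N_1\sim N_0$. Since $\eps/2<\frac12$,
\[
L_0^{\eps/2}D\le L_*^{\eps/2}\min\{1,N_2/L_*\}^{1/2}\log^2(2L_*)\lesssim N_2^{\eps/2}\log^2(2N_2).
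\]
The sum is then $\lesssim\sum_{N_2}N_2^{-\eps/2}\log^2(2N_2)\lesssim1$.
\end{proof}

\appendix

\section{Linear estimates and embeddings}\label{aA}

The kernel of $f\mapsto f_{N,\vt}$ is adapted to $R(\vt,N^{-1/2})$. This rectangle is contained in $CR(\om,\tau)$ when $\angle(\vt,\om)+N^{-1/2}\lesssim\tau$. Arguing as in \eqref{rep}, and taking $\tau=N^{-1/2}$ in \eqref{W}, we get
\begin{equation}\label{pack}
\|f_{N,\vt}\|_{L^\infty}\lesssim N^{-\eps}\|f\|_{\W^\eps}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{lin}]
(i) Lemma \ref{avg}(d), with $E=R(\om,\pi)$ and $k=O(1)$, gives $\|\sum_\vt f_{N,\vt}\|_{L^2_{\rm uloc}}\lesssim N^{-\eps}\|f\|_{\W^\eps}$. Now sum in $N$.

\smallskip
(ii) Let $e(s)=\int_0^\infty e^{-its}\chi(t/4)\,dt$. Integration by parts gives $|e^{(j)}(s)|\lesssim\langle s\rangle^{-1-j}$. The space-time Fourier transforms of $\E$ and of the entries of $\psi\mathcal P$ are constant multiples of
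\[
\frac{e(\lambda-|\xi|)-e(\lambda+|\xi|)}{|\xi|},\quad \wh\psi(\lambda-|\xi|)+\wh\psi(\lambda+|\xi|),\quad \xi_j\frac{\wh\psi(\lambda-|\xi|)-\wh\psi(\lambda+|\xi|)}{|\xi|}.
\]
On a block, one of $\lambda\pm|\xi|$ is $O(L)$ and the other is $O(N)$, and the same bounds hold for their derivatives at the scale of the block. The brackets $\langle\lambda\pm|\xi|\rangle$ are comparable to $L$ and $N$ respectively. So the first symbol is $O((NL)^{-1})$ and the other two are $O(L^{-100})$, together with all derivatives at the scale of the block. Near $\xi=0$, which only matters when $L=N$, one uses that the expressions are even in $|\xi|$.

It follows that $(\del\E*F)_\theta=L^{-1}K_\theta'*F_\theta$, with $K_\theta'$ adapted to $B_\theta$. Such convolutions preserve \eqref{A} and \eqref{C}, and by Lemma \ref{avg}(b) they preserve \eqref{B}. This proves the second estimate.

For the first, let $\|f\|_{\W^\eps}=1$ and $V=\psi\mathcal P(t)f$. Then $V_\theta=L^{-100}K'_\theta*(\delta(t)f)$, where $K_\theta'$ is adapted to $B_\theta$. In particular $\sup_t\|K'_\theta(t)\|_{L^1_x}\lesssim L$. If $L=N$, only frequencies $\lesssim N$ of $f$ contribute. Then \eqref{pack} gives $\|V_\theta\|_{L^\infty}\lesssim N^{-98}$, which suffices for all three conditions.

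If $L<N$, only the $O(L^{1/2})$ pieces $f_{N',\vt}$ with $N'\sim N$ and $\angle(\pm\vt,\theta)\lesssim\alpha$ contribute. By \eqref{pack}, $\|V_\theta\|_{L^\infty}\lesssim L^{-98}N^{-\eps}$, which takes care of \eqref{A} and \eqref{C}. By Cauchy--Schwarz,
\[
|V_\theta|^2\lesssim L^{-198}\,|K'_\theta|*\Big(\delta(t)\sum|f_{N',\vt}|^2\Big),
\]
where the sum is over the contributing pieces. Each piece occurs for $O(1)$ values of $\theta$. A translate of $U(\om,\beta,L)$ meets $\{t=0\}$ inside a translate of $R(\om,\beta)=R(-\om,\beta)$, so $[\delta(t)H]_{U(\om,\beta,L)}\lesssim L[H]_{R(\om,\beta)}$. Lemma \ref{avg}(b) and \eqref{W} now bound the left side of \eqref{B} by $CL^{-197}N^{-2\eps}$.

\smallskip
(iii) We claim that $\|v_{N,L}(t)\|_{\W^0}\lesssim\|v\|_{N,L}$ for every $t$. Normalize $\|v\|_{N,L}=1$. If $L=N$, the claim follows from \eqref{A} and Lemma \ref{avg}(c). If $L<N$, each dyadic-parabolic piece of $v_{N,L}(t)$ has frequency $\sim N$ and involves $O(1)$ blocks. By Lemma \ref{avg}(c), it is then enough to bound
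\[
\Big[\sum_{\angle(\theta,\om)\lesssim\tau+\alpha}|v_\theta|^2\Big]_E,\qquad E=[0,\tau,\tau^2]_\om=\{0\}\times R(\om,\tau),
\]
for every $\om$; the blocks near $-\om$ are covered because $R(-\om,\tau)=R(\om,\tau)$. For $\tau\le\alpha$ there are $O(1)$ terms, and we use \eqref{A}. For $\tau>\alpha$ we have $E+B_\theta\subset C[1,\tau,\tau^2]_\om$ and $|E+B_\theta|\gtrsim\tau^3/L$. So \eqref{rep}, Lemma \ref{avg}(a),(b) and \eqref{B} give the bound $L\cdot L^{-1}=1$. This proves the claim.

The function $v_{N,L}(t)$ has spatial frequencies $\lesssim N$, and it is uniformly continuous in $t$ with values in $L^\infty$. Summing the claim against $N^{-\eps}L^{-\eps/2}$ gives (iii).

\smallskip
(iv) Each piece of $f(2^{\pm1}\cdot)$ is a dilate of $O(1)$ pieces of $f$, convolved with an adapted kernel. So the first assertion follows from Lemma \ref{avg}(b).

For the second, let $\|f\|_{\W^\eps}=1$. By \eqref{pack}, the $N=1$ piece of $\ell f(\ell\,\cdot)$ is $O(\ell^{1/2})$. For $N\ge2$ its $(N,\vt)$ piece is $\ell(K_\vt*f)(\ell\,\cdot)$, where $K_\vt$ is adapted to $\ell R(\vt,N^{-1/2})$. This convolution involves $O(\ell^{-1/2})$ pieces $f_{N',\vt'}$, all with $N'\sim N/\ell$. By Cauchy--Schwarz and Lemma \ref{avg}(b),
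\[
\Big[\sum_{\angle(\vt,\om)\le\tau}|K_\vt*f|^2\Big]_{\ell R(\om,\tau)}\lesssim\ell^{-1/2}\Big[\sum_{N'\sim N/\ell}\ \sum_{\angle(\vt',\om)\lesssim\tau}|f_{N',\vt'}|^2\Big]_{\ell R(\om,\tau)}.
\]
Divide the directions $\vt'$ into $O(\ell^{-1/2})$ arcs of length $\tau'=\ell^{1/2}\tau\gtrsim N'^{-1/2}$. For an arc centered at $\om'$ we have $\ell R(\om,\tau)\subset CR(\om',\tau')$, and the ratio of the areas is $\sim\ell^{-1/2}$. By Lemma \ref{avg}(a), the right side is $\lesssim\ell^{-3/2}N^{-2\eps}$. Taking the square root and multiplying by $\ell$ gives (iv).
\end{proof}

\begin{lemma}\label{emb}
For $\eps\ge0$ and $1\le r,q\le\infty$, the spaces $\wh H^r_{\eps+3/(2r)}$ and $B^{\eps+3/(2q)}_{q,\infty}$ embed in $\W^\eps$.
\end{lemma}

\begin{proof}
Let $\Sigma=[\sum_{\angle(\vt,\om)\le\tau}|f_{N,\vt}|^2]_{R(\om,\tau)}$. Let $\tilde f$ be a smooth localization of $f$ to $\langle\xi\rangle\sim N$ which leaves the pieces $f_{N,\vt}$ unchanged.

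For $r\le2$, we use Plancherel's theorem and H\"older's inequality on a sector of area $\sim N^2\tau$. Since $\tau\ge N^{-1/2}$,
\[
\Sigma\lesssim\tau^{-3}(N^2\tau)^{\frac2r-1}\|\mathcal F\tilde f\|^2_{L^{r'}}\lesssim N^{3/r}\|\mathcal F\tilde f\|_{L^{r'}}^2.
\]
For $r\ge2$ the same final bound follows from $\|f_{N,\vt}\|_{L^\infty}\lesssim N^{3/(2r)}\|\mathcal Ff_{N,\vt}\|_{L^{r'}}$ and $\ell^{r'}\subset\ell^2$.

For $q\ge2$, Lemma \ref{avg}(c) and H\"older's inequality give
\[
\Sigma\lesssim[|\tilde f|^2]_{R(\om,\tau)}\lesssim\tau^{-6/q}\|\tilde f\|_{L^q}^2\le N^{3/q}\|\tilde f\|^2_{L^q}.
\]
For $q\le2$, use the bound above with $r=q$ and the Hausdorff--Young inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts (i) and (ii) follow from Lemma \ref{emb}, and (iii) is the case $q=\infty$ of (ii).

The Wiener randomization of $g$ is $\sum_{n\in\mathbb Z^2}\zeta_n\varphi(D-n)g$. Here the functions $\varphi(\cdot-n)$ form a smooth partition of unity with compact supports, and the $\zeta_n$ are standard Gaussians, independent up to the symmetry which keeps the sum real. Let $g\in H^\sigma$ and $2\le q<\infty$. By the inequalities of Khinchin, Minkowski and Bernstein, the $q$-th moment of the $W^{\sigma,q}$ norm of this sum is
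\[
\lesssim\Big(\sum_n\|\varphi(D-n)\langle D\rangle^\sigma g\|_{L^q}^2\Big)^{q/2}\lesssim\|g\|_{H^\sigma}^q.
\]
So the randomized data lie in $W^{s,q}\times W^{s-1,q}$ almost surely. Choose $q$ with $\frac3{2q}<s-1$ and apply (ii).
\end{proof}

\section{Failure at the endpoint}\label{aB}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $b_j(x)=\chi(4^jx_1)\chi(2^{j-1}x_2)$. For a large integer $J$ set
\[
u_0=0,\qquad u_1=\frac aJ\sum_{j=1}^Jb_j,\qquad a=J^{1/(2r)}.
\]
Let $\sigma=\frac3{2r}$. Both $\|b_j\|_{L^r}$ and $\|\wh b_j\|_{L^{r'}}$ are $\sim4^{-j\sigma}$, and $b_j$ is smooth at the scale $4^{-j}$. So the part of $b_j$ at frequency $N$ has norm $\lesssim\min\{N/4^j,4^j/N\}^\sigma$ in both $\wh H^r_\sigma$ and $B^\sigma_{r,\infty}$. By Schur's test,
\[
\|u_1\|_{\wh H^r_\sigma}+\|u_1\|_{B^\sigma_{r,\infty}}\lesssim aJ^{-1}J^{1/r'}=J^{-1/(2r)}\to0.
\]

On the disc $|x-(1,0)|\le1$ we have $x_2^2\le2x_1$. There, $\chi(4^jx_1)\ne0$ implies $\chi(2^{j-1}x_2)=1$. Thus $u_1$ agrees on this disc with
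\[
w_0(x_1)=\frac aJ\sum_{j=1}^J\chi(4^jx_1),\qquad\text{where }0\le w_0\le w_0(0)=a.
\]
For solutions which do not depend on $x_2$, the function $w=(\del_t-\del_1)u$ satisfies $(\del_t+\del_1)w=w^2$. Hence
\[
w(t,x_1)=\frac{w_0(x_1-t)}{1-tw_0(x_1-t)},\qquad 0\le t<1/a.
\]
By finite speed of propagation, the classical solution with data $(u_0,u_1)$ agrees with this one in the cone $|x-(1,0)|\le1-t$. The ray $x=(t,0)$, $0\le t\le1$, lies in that cone, and along it $w=a/(1-at)$. So the lifespan is at most $1/a$, which tends to zero.

Finally, $u_1\to0$ in $\W^0$ by Lemma \ref{emb}, so Theorem \ref{main} cannot hold with $\eps=0$.
\end{proof}

\end{document}
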